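\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cT}{\mathcal T}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Fast softmax attention with high contrast scores\\ in fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider softmax attention for $N$ queries and $N$ keys in $\R^d$, with $d$ fixed and no restriction on the size of the scores. Up to factors that are polylogarithmic in the size of the entries and in the inverse accuracy, the best bound known to us is $N^{2-1/d}$. We lower it to $N\,{\rm polylog}\,N$ for $d\leq 3$, and to $N^{2-2/(\lfloor d/2\rfloor+1)+o(1)}$ for $d\geq 4$. These are the best known exponents for merely finding the largest score of each query, and any improvement would carry over to that problem. For $d=5$, the exponent $4/3$ is shown to be optimal among block low rank approximations. We also obtain decoding in polylogarithmic time per token for $d\leq 3$, and a planar Gauss transform with relative accuracy in nearly linear time. The main tool is a polynomial approximation on dyadic rectangles, taken from reduced modeling of high contrast diffusion. We apply it on blocks where the scores can be written without cancellation.
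\end{abstract}

\section{Introduction}

\subsection{Softmax sums}

Given {\it queries} $q_1,\dots,q_N\in\R^d$ and {\it keys} $k_1,\dots,k_N\in \R^d$, the inner products $q_i\cdot k_j$ are called {\it scores}, and the {\it attention matrix} is
\begin{equation}
P_{ij}:=\frac{e^{q_i\cdot k_j}}{Z_i},\qquad Z_i:=\sum_{j=1}^N e^{q_i\cdot k_j}.
\label{defP}
\end{equation}
Two computational tasks are attached to it:
\begin{enumerate}
\item Products: given $c\in[-1,1]^N$, compute $Pc$ and $P^Tc$ with error at most $\eps$ in each entry. These are the basic operations in the evaluation and training of transformers \cite{V}.
\item Partition functions: compute all $\log Z_i$ with error at most $\eps$. This amounts to relative accuracy on $Z_i$, as needed for log-likelihoods of Gaussian mixtures or for entropic optimal transport \cite{Cu}.
\end{enumerate}
By the {\it softmax problem} we mean both tasks together. Direct evaluation takes about $N^2$ operations.

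In all that follows $d$ is fixed, $N\geq 2$ and $0<\eps\leq 1/2$. The coordinates of queries and keys are rationals with numerators and denominators at most $2^b$, where $b\geq 1$, and we set
\[
\Lambda:=b+\log(N/\eps).
\]
Real data bounded by $B\geq 1$ reduce to this case by rounding, with $b=O(\log(NB/\eps))$. The letter $C$ denotes constants that only depend on $d$. A rational is {\it short} if it has at most $Cb$ bits. An {\it operation} is a memory access, a comparison or an arithmetic operation on numbers of $C\Lambda$ bits, so that it costs at most $\Lambda^C$ in bit complexity. Our algorithms are of Las Vegas type: the error bounds always hold, and only the running time is random.

\subsection{Small and large scores}

When the scores are small, the exponential is close to a polynomial of low degree and $P$ is close to a matrix of low rank. Alman and Song \cite{AS} obtained in this way a cost $N^{1+o(1)}$ for $B=o(\sqrt{\log N})$, even with $d=O(\log N)$. For fixed $d$, this method costs a power of $B$. The fast Gauss transform \cite{GS} handles Gaussian sums at any bandwidth, but it controls the absolute error, which says little about a sum whose terms are all tiny.

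Large scores, also referred to as low temperature, were treated by Gupta, Huang, Saha, Xu and Ye \cite{GHSXY}. They sum a Taylor polynomial over the keys whose score is close to the largest one, by means of a range searching structure. This computes attention in time
\begin{equation}
N^{2-1/d}\,{\rm polylog}(NB/\eps).
\label{old}
\end{equation}
They also show that attention is at least as hard as maximum inner product search.

The zero temperature limit is the {\it maximization problem}, which asks for the values $h(q_1),\dots,h(q_N)$ of
\[
h(q):=\max_{1\leq j\leq N} q\cdot k_j.
\]
It is classical in computational geometry. It takes $O(N\log N)$ operations for $d\leq 3$. For $d\geq 4$ the best known exponent, which dates back to \cite{M,AM,MS}, is
\begin{equation}
\gamma_d:=2-\frac{2}{p+1},\qquad p:=\lfloor d/2\rfloor.
\label{gamma}
\end{equation}

\subsection{High contrast scores}

The gap between \eqref{old} and \eqref{gamma} has a geometric origin. Maximization only asks whether a halfspace contains a key, whereas the method of \cite{GHSXY} sums over all the keys in a halfspace. With the known structures for such sums, even the best balance between preprocessing and queries gives the exponent $2-2/(d+1)$, which is $4/3$ in the plane. This leaves open whether softmax has the cost of summation or that of maximization, and whether nearly linear time is possible in any dimension $d\geq 2$.

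Our starting point is the work of Cohen, Dahmen, Dolbeault and Somacal \cite{CDDS} on diffusion problems with energy $\sum_a y_a\int_{\Omega_a}|\nabla v|^2$, where the $y_a$ are arbitrary positive numbers. They normalize the problem so as to work in relative error, cut the parameter domain into dyadic rectangles with the extreme scales merged, and use a power series on each rectangle. Since every term of the energy is nonnegative, the series converges at the same rate on all rectangles.

The same mechanism applies to $\exp(-\sum_a y_a\lambda_a)$ when all $y_a$ and $\lambda_a$ are nonnegative. It does not apply directly to \eqref{defP}, because an inner product has terms of both signs. We therefore cut the matrix into blocks on which, in suitable coordinates, this cancellation disappears. The cutting only involves hyperplanes that leave all keys on one side, and this is why it is no more expensive than maximization.

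\medskip
{\it We prove that in every fixed dimension, softmax can be computed to high accuracy, at any temperature, with the best exponent known for maximization.}
\medskip

The precise statement is Theorem \ref{main}. The exponents of $N$ compare as follows.
\begin{center}
\begin{tabular}{l|cccccc}
$d$ & 2&3&4&5&6&7\\ \hline
bound \eqref{old} & $3/2$&$5/3$&$7/4$&$9/5$&$11/6$&$13/7$\\
Theorem \ref{main} & $1$&$1$&$4/3$&$4/3$&$3/2$&$3/2$
\end{tabular}
\end{center}

\begin{remark}
Dyadic approximation of $e^{-y\lambda}$ in one variable goes back to Rokhlin \cite{R}. A related use of the Newton polygon yields fast evaluation of univariate polynomials with floating point coefficients \cite{IM}. If a cost polynomial in $1/\eps$ is accepted, softmax reduces to maximization by random perturbation \cite{ME}, but this gives nothing for $\eps=1/N$. Our geometric tools, namely random sampling, conflict lists and the alternation between primal and dual space, come from \cite{Cl,CS,M,AESW}. What we believe to be new is their use to produce blocks without cancellation, and the resulting bounds.
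\end{remark}

\subsection{Outline}

In \S 2, we define positive blocks and show that the exponential has polylogarithmic rank on each of them. In \S 3, we decompose the matrix into such blocks, first in any dimension and then more efficiently for $d\leq 3$, and we deduce the main theorem. In \S 4, we turn to decoding and to the Gauss transform. Lower bounds are discussed in \S 5, together with the questions that remain open.

\section{Uniform approximation on positive blocks}

In this section the maxima $h(q_i)$ are supposed to be known. Their computation is postponed to \S 3.

\subsection{Normalization}

We introduce
\[
\sigma_{ij}:=h(q_i)-q_i\cdot k_j\geq 0,\qquad E_{ij}:=e^{-\sigma_{ij}},\qquad z_i:=\sum_j E_{ij}.
\]
Then $P_{ij}=E_{ij}/z_i$ and $\log Z_i=h(q_i)+\log z_i$. Since each row of $E$ contains a $1$, we have the framing
\begin{equation}
1\leq z_i\leq N,
\label{frame}
\end{equation}
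which turns absolute errors on $E$ into relative errors on $Z_i$. With $r:=d+1$, we also have
\begin{equation}
\sigma_{ij}=u_i\cdot w_j,\qquad u_i:=(q_i,h(q_i))\in\R^r,\quad w_j:=(-k_j,1)\in\R^r.
\label{uw}
\end{equation}

\begin{definition}
A {\em positive block} is a product $I\times J\subset\{1,\dots,N\}^2$, given together with vectors $y^i,\lambda^j\in[0,\infty[^r$ with short coordinates, such that
\[
\sigma_{ij}=y^i\cdot\lambda^j,\qquad i\in I,\ j\in J.
\]
A {\em decomposition} is a family of positive blocks with signs $\pm1$, such that the signed sum of their indicator functions equals $1$ on $\{1,\dots,N\}^2$. Its {\em weight} is the sum of $|I|+|J|$ over all blocks.
\end{definition}

A single pair $(i,j)$ is always a positive block, so that weight $2N^2$ is trivially achieved.

\subsection{Polynomial approximation on dyadic rectangles}

The product $y\cdot\lambda$ is unchanged under $(y,\lambda)\mapsto(ty,\lambda/t)$. For vectors with short coordinates we may thus assume that $\lambda\in[0,1]^r$ and $y\in[0,2^L]^r$, with $L\leq Cb$. Let $D_0:=[0,1]$ and $D_l:=\,]2^{l-1},2^l]$ for $l\geq 1$. The rectangles
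\[
R_\ell:=D_{\ell_1}\times\dots\times D_{\ell_r},\qquad \ell\in\{0,\dots,L\}^r,
\]
form a partition of $[0,2^L]^r$. For $y\in R_\ell$ and a multi-index $\nu$, we set
\[
\theta_a(y):=1-2^{-\ell_a}y_a,\qquad
\varphi_{\ell,\nu}(\lambda):=\prod_{a=1}^r e^{-2^{\ell_a}\lambda_a}\frac{(2^{\ell_a}\lambda_a)^{\nu_a}}{\nu_a!}.
\]
All these numbers lie in $[0,1]$. The next lemma is the counterpart of \cite[Lemma 3.1]{CDDS}.

\begin{lemma}
\label{dyadic}
For all $m\geq1$, all $\ell$, all $y\in R_\ell$ and all $\lambda\in[0,1]^r$,
\begin{equation}
0\leq e^{-y\cdot\lambda}-\sum_{\nu\in\{0,\dots,m-1\}^r}\theta(y)^\nu\varphi_{\ell,\nu}(\lambda)\leq r\,2^{1-m}.
\label{taylor}
\end{equation}
\end{lemma}

\begin{proof}
Consider first one variable, and let $x=2^\ell\lambda$. Then
\[
e^{-y\lambda}=e^{-x}e^{\theta x}=\sum_{\nu\geq0}\theta^\nu e^{-x}\frac{x^\nu}{\nu!},
\]
and the weights $e^{-x}x^\nu/\nu!$ are nonnegative with sum $1$. If $\ell\geq1$, we have $0\leq\theta\leq1/2$, so the terms with $\nu\geq m$ add up to at most $2^{-m}$. If $\ell=0$, we have $\theta\leq1$ and $x\leq1$, so they add up to at most $x^m/m!\leq2^{1-m}$.

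In $r$ variables, the sum in \eqref{taylor} is the product of the $r$ truncated series. The exact and truncated factors all lie in $[0,1]$, hence the error is at most the sum of the $r$ errors.
\end{proof}

In particular, on any positive block, $E$ is within $r2^{1-m}$ of a matrix of rank at most $((L+1)m)^r$. The algorithmic form of this fact is the following.

\begin{lemma}
\label{table}
Let $2^{-C\Lambda}\leq\eta\leq 1/2$. For $j\in J$, let $c_j\in[-1,1]$ and let $\lambda^j\in[0,\infty[^r$ have short coordinates. In time $|J|\Lambda^C$ one can build a table from which, for any $y\in[0,\infty[^r$ with short coordinates, the sum $\sum_{j\in J}c_je^{-y\cdot\lambda^j}$ is obtained in time $\Lambda^C$ with error at most $\eta|J|$.
\end{lemma}

\begin{proof}
Rescale as above and take $m\leq C\Lambda$ such that $r2^{1-m}\leq\eta/2$. The table consists of the $((L+1)m)^r\leq\Lambda^C$ numbers
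\[
t_{\ell,\nu}:=\sum_{j\in J}c_j\varphi_{\ell,\nu}(\lambda^j).
\]
Given $y$, we find its rectangle $R_\ell$ and return $\sum_\nu\theta(y)^\nu t_{\ell,\nu}$. By Lemma \ref{dyadic}, the error in exact arithmetic is at most $\eta|J|/2$.

Since all factors are bounded by $1$, it is enough to compute each of them with absolute error $\eta/(Cm^r)$. For $\nu<m$ one has $e^{-x}x^\nu/\nu!\leq2^me^{-x/2}$, so this factor can be replaced by $0$ when $x$ exceeds a suitable multiple of $\Lambda$. For smaller $x$, it is evaluated from the exponential series in time $\Lambda^C$.
\end{proof}

\begin{proposition}
\label{apply}
Given the maxima $h(q_i)$ and a decomposition of weight $\omega\leq CN^2$, the softmax problem can be solved in time $\omega\Lambda^C$.
\end{proposition}

\begin{proof}
Let $\delta=\eps/(4N)$. We use Lemma \ref{table} with $\eta=\delta/\omega$ on each block, and add the results with their signs. For any $c\in[-1,1]^N$, this gives $Ec$ with error at most $\delta$ in each entry. The same holds for $E^Tc$, after exchanging the roles of $y$ and $\lambda$.

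In particular we get $\tilde z_i$ with $|\tilde z_i-z_i|\leq\delta$, and by \eqref{frame} we may enforce $\tilde z_i\geq1$. Then $\log z_i$ is known within $\delta$. As $|(Ec)_i|\leq z_i$, the quotient $(Pc)_i=(Ec)_i/z_i$ is known within $2\delta$. Finally $P^Tc=E^T(c_i/z_i)_i$, and using $c_i/\tilde z_i$ in place of $c_i/z_i$ gives this vector within $(N+1)\delta$. All these errors are below $\eps/2$, which leaves room for the final rounding.
\end{proof}

\section{Decompositions and complexity rates}

We now look for decompositions of small weight. Positive blocks arise from the following observation. Let $\Gamma$ be the cone generated by vectors $g_1,\dots,g_{r'}\in\R^r$, with $r'\leq r$. Its {\it conflict list} with respect to a family $(w_j)$ is
\[
X(\Gamma):=\{j\;:\;g_a\cdot w_j<0\ \text{for some } a\}.
\]
If $u=\sum_ay_ag_a$ with $y_a\geq0$, and if $j\notin X(\Gamma)$, then
\begin{equation}
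u\cdot w_j=\sum_ay_a\,(g_a\cdot w_j)
\label{nocancel}
\end{equation}
is a sum of products of nonnegative numbers. We thus need few cones, with short conflict lists, that cover all the $u_i$.

\subsection{Random sampling}

The two lemmas of this subsection are forms of standard results \cite{Cl,CS}. We prove them in the form that we need, with no assumption of general position. For a family $(w_j)$ and a set $S$ of indices, we write
\[
S^*:=\{g\in\R^r\;:\;g\cdot w_j\geq0,\ j\in S\}.
\]

\begin{lemma}
\label{sample}
Let $w_1,\dots,w_n\in\R^r$ with $n\leq N$, and let $S$ be a uniformly random set of $s\geq 1$ indices. With probability at least $1-N^{-4}$,
\[
\#\{j\;:\;g\cdot w_j<0\}\leq C_0\frac ns\log N,\qquad g\in S^*,
\]
where $C_0\geq1$ only depends on $d$.
\end{lemma}

\begin{proof}
An arrangement of $n$ hyperplanes in $\R^r$ has at most $Cn^r$ faces. Hence there are at most $Cn^r$ distinct sets $\{j:g\cdot w_j<0\}$. One with $t$ elements is disjoint from $S$ with probability at most $(1-s/n)^t\leq e^{-st/n}$, and a union bound concludes.
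\end{proof}

We shall use this for nested samples. Put the keys in random order, let $S_t$ consist of the first $n_t:=\min\{2^t,N\}$ indices for $0\leq t\leq T:=\lceil\log_2N\rceil$, and set
\[
h_t(q):=\max_{j\in S_t}q\cdot k_j,\qquad X_t(q):=\{j\;:\;q\cdot k_j>h_t(q)\}.
\]
For the vectors $w_j$ in \eqref{uw}, we have $(q,h_t(q))\in S_t^*$. Apply Lemma \ref{sample} to $S_t$ as a sample of all indices, and also as a sample of $S_{t+1}$. With probability at least $1-N^{-2}$, we obtain for all $q\in\R^d$ and $t<T$
\begin{equation}
|X_t(q)|\leq C_0\frac N{n_t}\log N,\qquad |X_t(q)\cap S_{t+1}|\leq2C_0\log N.
\label{nested}
\end{equation}

\begin{lemma}
\label{cut}
Let $w_1,\dots,w_n\in\R^r$ have short coordinates, with $1\leq n\leq N$. Let $\rho\geq2$ and $s:=\lceil rC_0\rho\log N\rceil$. With an expected number $ns^C$ of operations, one can find a set $S$ of at most $s$ indices, and at most $Cs^p$ cones with union $S^*$, such that:
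\begin{enumerate}
\item each cone has linearly independent generators with short coordinates;
\item each conflict list has at most $n/\rho$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $S$ at random with $\min\{s,n\}$ elements. The intersection of $S^*$ with a closed orthant is either $\{0\}$ or the cone over a polytope of dimension at most $d$ with at most $s+r$ facets. We take the bottom vertex triangulation of this polytope: order the vertices, and triangulate each face by joining its first vertex to the triangulations of those of its facets that do not contain this vertex.

Distinct simplices of maximal dimension correspond to distinct complete flags of faces. A polytope of dimension $e$ with $f$ facets has at most $Cf^{\lfloor e/2\rfloor}$ complete flags, because this number is largest for the dual of the cyclic polytope \cite{BE}. The cones over these simplices, for all orthants, together with the zero cone, are therefore at most $Cs^p$ in number. They are found by exhaustive search in $s^C$ operations. Each generator solves a linear system of bounded size formed from the data, so it is short.

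All generators belong to $S^*$. If $n\leq s$, the conflict lists are empty. Otherwise, by Lemma \ref{sample}, with probability at least $1/2$ each generator contributes at most $n/(r\rho)$ indices to a list. We compute the lists, and draw $S$ again if one of them is too long.
\end{proof}

For a given $u\in S^*$, a cone containing $u$ and the coefficients $y_a$ in \eqref{nocancel} are found by trying all cones, in $s^C$ operations. These coefficients are short whenever $u$ has short coordinates.

\subsection{Decomposition in arbitrary dimension}

\begin{proposition}
\label{general}
Let $d\geq2$. Given the maxima $h(q_i)$, a partition of $\{1,\dots,N\}^2$ into positive blocks, of weight at most $N^{\gamma_d+o(1)}$, can be computed with an expected number $N^{\gamma_d+o(1)}$ of operations.
\end{proposition}

\begin{proof}
We fix $\rho:=2^{\lceil\sqrt{\log_2N}\,\rceil}$, and $s$ as in Lemma \ref{cut}, so that $s=N^{o(1)}$. A {\it subproblem of size $M$} is a product $I\times J$ with $|I|,|J|\leq M$. If $M<\rho^{p+1}$, we split it into single pairs. Otherwise we proceed in two steps, using that $u_i\cdot w_j\geq0$ for all $i,j$.

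{\it Step 1.} Apply Lemma \ref{cut} to $(w_j)_{j\in J}$. Every $u_i$ lies in $S^*$, and we assign it to one cone that contains it. Let $I_\Gamma$ be the set of indices assigned to $\Gamma$. By \eqref{nocancel}, $I_\Gamma\times(J\setminus X(\Gamma))$ is a positive block. The remaining pairs form the products $I_\Gamma\times X(\Gamma)$. We split each $I_\Gamma$ into groups of $\lceil M/\rho^p\rceil$ elements, the last one possibly smaller. This leaves at most $Cs^p+\rho^p\leq Cs^p$ products $I'\times J'$, with
\[
|I'|\leq2M/\rho^p,\qquad|J'|\leq M/\rho.
\]

{\it Step 2.} In each of them, we exchange the roles of the two families. Apply Lemma \ref{cut} to $(u_i)_{i\in I'}$, and assign each $w_j$ with $j\in J'$ to a cone. With obvious notation, $(I'\setminus X(\Gamma))\times J'_\Gamma$ is a positive block, and $|X(\Gamma)|\leq2M/\rho^{p+1}$. We split each $J'_\Gamma$ into groups of $\lceil M/\rho^{p+1}\rceil$ elements. This leaves at most $Cs^p$ subproblems of size $2M/\rho^{p+1}$ for each product $I'\times J'$.

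The two steps produce at most $Cs^{2p}$ subproblems, which we treat recursively. Their expected cost, and the weight of the blocks that they create, are at most $s^CM$. The same bound holds for the splitting into single pairs.

At depth $t$ the size is $M_t=N(2/\rho^{p+1})^t$. The last depth $\bar t$ satisfies $M_{\bar t}\geq1$, and since $\rho^{p+1}/2\geq\rho$, this gives
\[
\bar t\leq\sqrt{\log_2N},\qquad\rho^{(p+1)\bar t}\leq2^{\bar t}N.
\]
Using $s\leq C\rho\log N$, the total cost and weight are bounded by
\begin{align*}
s^C\sum_{t\leq\bar t}(Cs^{2p})^tM_t
&\leq s^C(\bar t+1)(C\log N)^{2p\bar t}\,N\rho^{(p-1)\bar t}\\
&\leq N^{1+\frac{p-1}{p+1}+o(1)}=N^{\gamma_d+o(1)}.
\end{align*}
Each use of Lemma \ref{cut} starts from vectors in \eqref{uw}, so the bit lengths do not grow with the depth.
\end{proof}

The next result is known \cite{AM,MS}. We derive it from the same recursion, so that it holds in our model of computation.

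\begin{proposition}
\label{maxima}
For $d\geq2$, the maxima $h(q_i)$ can be computed with an expected number $N^{\gamma_d+o(1)}$ of operations.
\end{proposition}

\begin{proof}
We pass from the values $h_t(q_i)$ to $h_{t+1}(q_i)$, for $t=0,\dots,T-1$. Initialize $\tau_i:=h_t(q_i)$. To {\it compare} $i$ with $j$ means to replace $\tau_i$ by $\max\{\tau_i,q_i\cdot k_j\}$. We run the above recursion on $\{1,\dots,N\}\times S_{t+1}$, with $u_i:=(q_i,\tau_i)$ taken at the beginning of each step, and with three changes.
\begin{itemize}
\item In Step 1, once $S$ is drawn, all $i\in I$ are compared with all $j\in S$ and the $u_i$ are updated. They then belong to $S^*$.
\item In Step 2, the indices $j\in J'$ with $w_j\notin S^*$ are removed from $J'$. At the end of the step they are compared with all $i\in I'$.
\item Single pairs are compared directly.
\end{itemize}
On each block we have $\tau_i\geq q_i\cdot k_j$ by \eqref{nocancel}, and this remains true later since $\tau_i$ can only increase. Every other pair is compared. Thus $\tau_i=h_{t+1}(q_i)$ at the end.

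If \eqref{nested} holds, each $u_i$ has a negative product with at most $2C_0\log N$ of the $w_j$ with $j\in S_{t+1}$. Step 2 then removes at most $2C_0s\log N$ indices, and the cost of a subproblem is still at most $s^CM$. If \eqref{nested} fails, which has probability at most $N^{-2}$, the removed indices cause at most $N^2$ comparisons for each $t$.
\end{proof}

\subsection{Decomposition in dimension three}

For $d\leq3$, the factor $N^{o(1)}$ can be reduced to a power of $\log N$, and the queries need not be known in advance. That factor came from a loss at each level of the recursion. We avoid it by using one global triangulation for each sample $S_t$. The conflict lists are then no longer nested, which we compensate by allowing negative signs. We take $d=3$, adding zero coordinates if necessary.

\begin{proposition}
\label{three}
From the keys alone, with an expected number $N(\log N)^C$ of operations, one can build a search structure and a family of lists $J\subset\{1,\dots,N\}$ of total length at most $CN\log^4N$. Each entry $j$ of each list carries a vector $\lambda^j\in[0,\infty[^4$. For any $q$ with short coordinates, $C\log^2N$ operations return:
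\begin{enumerate}
\item the value $h(q)$;
\item at most $C\log N$ lists with signs, whose signed indicator functions add up to $1$ on $\{1,\dots,N\}$;
\item for each of these lists $J$, a vector $y\in[0,\infty[^4$ such that $h(q)-q\cdot k_j=y\cdot\lambda^j$ for all $j\in J$.
\end{enumerate}
All vectors $y$ and $\lambda^j$ have short coordinates.
\end{proposition}

\begin{proof}
Any $q$ is a nonnegative multiple of a point $v$ on the boundary of $[-1,1]^3$. We treat the six faces separately, and fix one of them, denoted by $\Sigma$. We use three standard algorithms \cite{BCKO,K}. The intersection of $n$ halfspaces in $\R^3$ is computed in $O(n\log n)$ operations. The overlay of two planar subdivisions is computed in $O(n\log n)$ operations, where $n$ is the total size of input and output. A planar subdivision of size $n$ supports point location in $O(\log n)$ operations after a preprocessing in $O(n\log n)$.

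{\it Triangulations.} The maximal regions of $\Sigma$ on which $h_t$ coincides with one function $v\mapsto v\cdot k_j$ are convex polygons. Those with nonempty interior cover $\Sigma$, and have at most $Cn_t$ corners in total by Euler's formula. We triangulate each polygon in rounds, cutting off every second corner in each round, and call $\cT_t$ the resulting set of triangles.

A line meets the current polygon along a segment. If it enters the interior of a triangle that is being cut off, then one end of this segment lies strictly beyond the cutting chord. This can happen for at most two triangles in a round. Hence
\begin{equation}
\text{a line meets the interior of at most $C\log N$ triangles of each polygon.}
\label{line}
\end{equation}

{\it Conflict lists.} For $\Delta\in\cT_t$ with corners $v_1,v_2,v_3$, we set
\[
X(\Delta):=X_t(v_1)\cup X_t(v_2)\cup X_t(v_3).
\]
Since $h_t$ is linear on $\Delta$, we have $X_t(v)\subset X(\Delta)$ for all $v\in\Delta$. These lists are empty for $t=T$. For $t<T$, under \eqref{nested},
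\begin{equation}
|X(\Delta)|\leq3C_0\frac N{n_t}\log N,\qquad|X(\Delta)\cap S_{t+1}|\leq6C_0\log N.
\label{lists}
\end{equation}
The lists for $t=0$ are computed directly. For a corner $v$ at level $t+1$, we locate a triangle $\Delta\in\cT_t$ containing $v$, and extract $X_{t+1}(v)\subset X_t(v)$ from $X(\Delta)$. If \eqref{lists} fails at some level, we start again with a new random order. The expected cost is $N(\log N)^C$.

{\it Overlaps.} We say that $\Delta\in\cT_t$ and $\Delta'\in\cT_{t+1}$ overlap if their interiors meet. Fix $\Delta$, and consider a polygon of level $t+1$ that meets its interior, associated with a key $k_j$, $j\in S_{t+1}$. Then $v\cdot k_j\geq h_t(v)$ on an open subset of $\Delta$. Either $j\in X(\Delta)$, or equality holds on this subset, in which case $k_j$ equals the key that defines $h_t$ on $\Delta$. By \eqref{lists}, there are at most $C\log N$ such polygons.

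A triangle $\Delta'$ that overlaps $\Delta$ is either contained in $\Delta$, or has its interior met by one of the three lines that bound $\Delta$. The first case occurs for at most one $\Delta$ for each $\Delta'$. By \eqref{line}, the second case occurs for at most $C\log^2N$ triangles $\Delta'$ for each $\Delta$. There are thus at most $Cn_t\log^2N$ overlapping pairs. We compute them by overlay, and we equip each $\Delta$ with a point location structure for its subdivision into the polygons $\Delta\cap\Delta'$, which have at most six corners.

{\it The stored lists.} For each $\Delta\in\cT_0$, we store the complement of $X(\Delta)$ and attach it to $\Delta$. For each overlapping pair, we store $X(\Delta)\setminus X(\Delta')$, attached to $\Delta'$, and $X(\Delta')\setminus X(\Delta)$, attached to $\Delta$. By \eqref{lists}, the total length is at most
\[
CN+C\sum_{t<T}n_t\log^2N\cdot\frac N{n_t}\log N\leq CN\log^4N.
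\]
Each list is disjoint from the conflict list of the triangle to which it is attached. If this triangle has level $t$ and corners $v_1,v_2,v_3$, the vector
\[
\lambda^j:=\big(h_t(v_1)-v_1\cdot k_j,\ h_t(v_2)-v_2\cdot k_j,\ h_t(v_3)-v_3\cdot k_j,\ 1\big)
\]
is therefore nonnegative for every $j$ in the list.

{\it Queries.} Let $q$ be a nonnegative multiple of $v\in\Sigma$. By successive point locations, we find triangles $\Delta_t\in\cT_t$ that contain $v$, such that consecutive ones overlap. The last one gives $h(q)=h_T(q)$. Since $X(\Delta_T)$ is empty, a telescoping sum yields
\[
1=\one_{X(\Delta_0)^c}+\sum_{t<T}\Big(\one_{X(\Delta_t)\setminus X(\Delta_{t+1})}-\one_{X(\Delta_{t+1})\setminus X(\Delta_t)}\Big).
\]
Each set in this identity is a stored list, attached to some $\Delta_t$. We write $q=y_1v_1+y_2v_2+y_3v_3$ with $y_a\geq0$ in terms of the corners of this triangle, and put $y_4:=h(q)-h_t(q)\geq0$. As $h_t$ is linear on the cone over $\Delta_t$, we get $h(q)-q\cdot k_j=y\cdot\lambda^j$. All these quantities are given by formulas of bounded size in the data, so they are short.
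\end{proof}

\subsection{Complexity rates}

We can now put the pieces together.

\begin{theorem}
\label{main}
For every fixed $d$, there is a Las Vegas algorithm that computes $Pc$, $P^Tc$ and all $\log Z_i$, with error at most $\eps$ in each entry, in expected time
\[
N\Lambda^C\quad\text{if } d\leq3,\qquad\qquad
N^{2-\frac2{\lfloor d/2\rfloor+1}+o(1)}\Lambda^C\quad\text{if }d\geq4,
\]
where $\Lambda=b+\log(N/\eps)$.
\end{theorem}

\begin{proof}
For $d\geq4$, we apply in turn Propositions \ref{maxima}, \ref{general} and \ref{apply}. For $d\leq3$, we submit the $N$ queries to the structure of Proposition \ref{three}. This gives the maxima. Each stored list $J$, together with the set $I$ of the queries that selected it, is a positive block. These blocks form a decomposition of weight at most $CN\log^4N$, and we conclude by Proposition \ref{apply}.
\end{proof}

\begin{remark}
Gradients have the same complexity. Suppose that the values $v_j$ are vectors of fixed dimension, that $o_i=\sum_jP_{ij}v_j$, and that $g_i$ is the gradient of a loss with respect to $o_i$. The gradients with respect to $v_j$, $q_i$ and $k_j$ are
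\[
\sum_iP_{ij}g_i,\qquad\sum_jP_{ij}\big(g_i\cdot(v_j-o_i)\big)k_j,\qquad\sum_iP_{ij}\big(g_i\cdot(v_j-o_i)\big)q_i.
\]
Expanding the inner products reduces them to a bounded number of products with $P$ and $P^T$.
\end{remark}

\section{Decoding and Gauss transforms}

\subsection{Decoding}

In text generation, the triples $(q_i,k_i,c_i)$ arrive one at a time, and the output
\[
o_i:=\frac{\sum_{j\leq i}c_je^{q_i\cdot k_j}}{\sum_{j\leq i}e^{q_i\cdot k_j}}
\]
must be produced before the next triple is revealed.

\begin{theorem}
Let $d\leq3$. For a sequence of $N$ triples, each of which may depend on the earlier outputs, all $o_i$ can be produced with error at most $\eps$ in total expected time $N\Lambda^C$.
\end{theorem}

\begin{proof}
We follow the logarithmic method of Bentley and Saxe \cite{BS}. At time $i$, the keys are stored in groups whose sizes are the powers of two in the binary expansion of $i$. For each group with more than one key, we keep the structure of Proposition \ref{three}. For each of its lists we keep the tables of Lemma \ref{table}, both for the coefficients $c_j$ and for the coefficients $1$. A key takes part in at most $1+\log_2N$ constructions, each with fresh random choices, so their total expected time is $N\Lambda^C$.

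For the query $q_i$, each group returns its own maximum $h'$, and the numerator and denominator of its contribution, both divided by $e^{h'}$. This takes time $\Lambda^C$. Let $h''$ be the largest of these maxima. We multiply the contributions by $e^{h'-h''}\leq1$ and add them. The exact denominator is then at least $1$, so the choice $\eta=\eps/(CN^3)$ in Lemma \ref{table} gives $o_i$ within $\eps$. This error bound does not depend on the random choices.
\end{proof}

\begin{remark}
For $d\geq4$, if all triples are known in advance, the $o_i$ can be computed within the bound of Theorem \ref{main}. Indeed, with $N$ padded to a power of two, the set $\{j<i\}$ is a disjoint union of squares, at most $N/M$ of side $M$ for each power of two $M$. We solve the softmax problem on each square, and average the results in each row with the partition functions as weights.
\end{remark}

\subsection{Gauss transform in relative error}

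Given $x_i,\xi_j\in\R^m$, real numbers $\beta_j$ and a bandwidth $\tau>0$, all with rational data of $b$ bits, consider
\[
G_i:=\sum_{j=1}^N\exp\Big(\beta_j-\frac{|x_i-\xi_j|^2}\tau\Big),\qquad i=1,\dots,N.
\]
These sums may range over exponentially many orders of magnitude. Computing the $\log G_i$ is one half step of the Sinkhorn algorithm for the quadratic cost with regularization $\tau$.

\begin{theorem}
All $\log G_i$ can be computed with error at most $\eps$ in expected time $N\Lambda^C$ if $m\leq2$, and $N^{2-2/(\lceil m/2\rceil+1)+o(1)}\Lambda^C$ if $m\geq3$.
\end{theorem}

\begin{proof}
With $q_i:=(2x_i/\tau,1)$ and $k_j:=(\xi_j,\beta_j-|\xi_j|^2/\tau)$, we have $\log G_i=\log Z_i-|x_i|^2/\tau$. We apply Theorem \ref{main} with $d=m+1$.
\end{proof}

In particular, in the plane, one Sinkhorn iteration takes nearly linear time, with only a polylogarithmic dependence on $1/\tau$. This does not bear on the number of iterations.

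\section{Lower bounds}

\subsection{Comparison with maximization}

We first recall, in the spirit of \cite{GHSXY}, why the exponent in Theorem \ref{main} cannot be lowered without progress on maximization.

\begin{proposition}
For integer data, the maxima $h(q_i)$ can be recovered from $d$ products with the attention matrix of the queries $\kappa q_i$, where $\kappa=4\lceil\log N\rceil$, computed with accuracy $\eps=2^{-Cb}$.
\end{proposition}

\begin{proof}
Let $P$ and $Z_i$ be associated with the scaled queries, and set $\bar k_i:=\sum_jP_{ij}k_j$. The entropy of a row of $P$ is at most $\log N$, so that
\[
\kappa h(q_i)\leq\log Z_i=\kappa\,q_i\cdot\bar k_i-\sum_jP_{ij}\log P_{ij}\leq\kappa\,q_i\cdot\bar k_i+\log N.
\]
Thus $h(q_i)-1/4\leq q_i\cdot\bar k_i\leq h(q_i)$. The products of $P$ with the $d$ coordinates of $2^{-b}k_j$ give $q_i\cdot\bar k_i$ within $1/8$, and $h(q_i)$ is the nearest integer.
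\end{proof}

For $d\geq5$, maximization contains Hopcroft's problem of detecting an incidence between $N$ points and $N$ lines in the plane, through the quadratic lifting used below, see \cite{E}. The best exponent known to us for that problem is $4/3=\gamma_5$.

\subsection{Block low rank approximation}

An unconditional statement is possible within the format that we have used. A {\it block low rank matrix} $\widetilde P$ is given by a partition of $\{1,\dots,N\}^2$ into products $I\times J$. Its {\it cost} is the sum of $(|I|+|J|)\,{\rm rank}(\widetilde P_{I\times J})$ over this partition. By Proposition \ref{general} and Lemma \ref{dyadic}, for $d=5$ and $b=O(\log N)$, every attention matrix has such an approximation with entrywise error $N^{-3}$ and cost $N^{4/3+o(1)}$. The next result shows that this is sharp.

\begin{proposition}
For $d=5$ and $N=2s^3$ with $s\geq2$, there are integer queries and keys with $b=O(\log N)$ such that every block low rank matrix within entrywise distance $N^{-3}$ of $P$ has cost at least $(N/2)^{4/3}$.
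\end{proposition}

\begin{proof}
We use the classical grid configuration of Elekes. It consists of the $N$ points $(\alpha,\beta)\in\{1,\dots,s\}\times\{1,\dots,2s^2\}$, and of the $s^3$ lines $\beta=\mu\alpha+\nu$ with integers $1\leq\mu\leq s$ and $1\leq\nu\leq s^2$. Each line contains exactly $s$ points. With $\kappa=\lceil5\log N\rceil$, we take
\[
k=(\alpha^2,\alpha\beta,\beta^2,\alpha,\beta),\qquad q=-\kappa(\mu^2,-2\mu,1,2\mu\nu,-2\nu),
\]
so that $h(q)-q\cdot k=\kappa(\beta-\mu\alpha-\nu)^2$. The other $s^3$ queries are set to zero, and their rows are ignored. Let $A$ be the incidence matrix. Then $|P_{ij}-A_{ij}/s|\leq Ne^{-\kappa}\leq N^{-4}$, and therefore $|s\widetilde P_{ij}-A_{ij}|<1/N$. Consequently, wherever $A$ has an identity submatrix, the corresponding submatrix of $\widetilde P$ is invertible.

Consider a block $I\times J$ that contains $e\geq1$ incidences, and let $a:=e/(|I|+|J|)$. We claim that it contains an identity submatrix of order at least $a$. This is clear if $a\leq1$. Otherwise, delete one by one the rows and columns that have fewer than $a$ remaining incidences. Fewer than $e$ incidences are lost, so the process ends with a nonempty configuration in which all degrees are at least $a$.

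Pick a point of this configuration. At least $a$ of its lines pass through this point, and each of them contains a second point of the configuration. That second point lies on none of the other chosen lines, since two lines meet at most once. This proves the claim.

The block thus costs at least $e$. Summing over all blocks gives $s^4=(N/2)^{4/3}$.
\end{proof}

\begin{remark}
Theorem \ref{main} is optimal up to polylogarithmic factors for $d\leq3$. For $d\geq4$ we do not prove a lower bound for general algorithms, and for $d=4$ and $d\geq6$ we do not know whether $\gamma_d$ is optimal even for block low rank matrices. Note also that the tables of Lemma \ref{table} have size of order $\Lambda^{2d+2}$. Our results are therefore asymptotic statements for fixed $d$. They have not been tested numerically, and they give no practical speedup at the head dimensions of current language models.
\end{remark}

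\end{document}
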